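\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Fbar}{\overline{\F}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Cent}{\mathrm{C}}
\newcommand{\ch}{^\vee}
\newcommand{\tO}{O^{\sim}}
\newcommand{\eps}{\epsilon}
\newcommand{\cA}{{\mathcal A}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Computing Chevalley bases in all characteristics: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cohen and Roozemond showed that a Chevalley basis of the Lie algebra of a split
simple algebraic group can be computed from a split Cartan subalgebra, in Las
Vegas polynomial time over every finite field. We give a short proof. Root
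vectors are first found along a subdiagram of type $\mathrm A$. What then
remains is linear algebra and one polynomial system, whose degree and number of
unknowns are bounded independently of the rank. The exceptional types and the
small ranks need no individual treatment.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main result}
Many computations in the Lie algebra $L$ of a split algebraic group become
routine once a Chevalley basis is available. Such a basis is easily extracted
from the root spaces of a split Cartan subalgebra if these are one-dimensional.
In characteristics $2$ and $3$ this can fail, and Cohen and Roozemond overcame
the problem by a case analysis. We give a short proof of their result
\cite[Theorem 1]{CR}, with $\log(q)^2$ in place of their $\log(q)^4$.

\begin{theorem}\label{th:main}
Let $\F$ be an effective field, $L$ the Lie algebra of a split simple algebraic
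group of rank $n$ over $\F$, and $H$ a split Cartan subalgebra of $L$. There is
a Las Vegas algorithm which, from a multiplication table of $L$ and a spanning
set of $H$, computes a root datum and a Chevalley basis of $L$ with respect to
$H$. For $\F=\F_q$ its expected cost is $\tO(n^{10}\log(q)^2)$ elementary
operations.
\end{theorem}

A \emph{split Cartan subalgebra} is the Lie algebra of a split maximal torus.
In \cite{CR} these are identified with the maximal toral subalgebras that act
diagonalizably on $L$. The latter class is slightly larger, and Section
\ref{sec:conclusion} exhibits a member of it for which no Chevalley basis
exists. Our proof assumes only that a Chevalley basis with respect to $H$
exists, so under either definition it covers every input for which the problem
has a solution.

A field is \emph{effective} if its elements are encoded by a decidable set of
words on which the arithmetic operations and equality are computable. As in
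\cite{CR}, no time bound is asserted for infinite fields. The symbol $\tO$
suppresses logarithmic factors. An arithmetic operation in $\F_q$ costs
$\tO(\log(q))$ elementary operations, and the roots in $\F_q$ of a polynomial of
degree $m$ can be found at expected cost $\tO(m\log(q)^2)$
\cite[Chapter 14]{GG}. We write $p\ge0$ for the characteristic of $\F$ and
$\equiv$ for congruence modulo $p$. \emph{Bounded} means bounded by an absolute
constant.

\subsection{Chevalley Lie algebras}\label{sec:CLA}
Let $R=(X,\Phi,Y,\Phi\ch)$ be an irreducible semisimple root datum of rank $n$
with Weyl group $W$. Its Chevalley Lie algebra is
$M=H_0\oplus\bigoplus_{\alpha\in\Phi}\F X_\alpha$, where $H_0=Y\otimes\F$ is
abelian and
\[
[X_\alpha,h]=\overline\alpha(h)X_\alpha,\qquad
[X_{-\alpha},X_\alpha]=\alpha\ch,\qquad
[X_\alpha,X_\beta]=N_{\alpha,\beta}X_{\alpha+\beta}
\]
for $h\in H_0$ and $\beta\ne\pm\alpha$. Here $\overline\alpha$ is the linear form
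on $H_0$ induced by $\alpha$. The last product is zero unless $\alpha+\beta$ is a
root, in which case $N_{\alpha,\beta}=\pm(j+1)$ with $j$ maximal such that
$\alpha-j\beta\in\Phi$. The signs are fixed in advance as in
\cite[Section 4.2]{Car}. Note that $\dim M=O(n^2)$.

By an \emph{$H$-isomorphism} we mean a Lie algebra isomorphism $M\to L$ that maps
$H_0$ onto $H$. Finding a Chevalley basis with respect to $H$ is the same as
finding an $H$-isomorphism. One exists if $R$ is the root datum of the group
\cite[II.1.11--1.12]{Jan}. For a linear form $\lambda$ on $H$ we put
$L_\lambda=\{x\in L\mid [x,h]=\lambda(h)x\text{ for all }h\in H\}$, and we call
$\lambda$ a \emph{weight} if $L_\lambda\ne0$.

We use two standard kinds of automorphism of $M$ \cite[Sections 6.4, 7.1]{Car}.
Each $w\in W$ lifts to one that acts as $w$ on $H_0$ and sends $X_\alpha$ to
$\pm X_{w\alpha}$. Each homomorphism $\chi\colon\Z\Phi\to\F^*$ gives a
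\emph{diagonal} one, which fixes $H_0$ and multiplies $X_\alpha$ by
$\chi(\alpha)$.

\subsection{The difficulties and earlier work}
For $p\ne2,3$ the problem is solved in \cite[Section 5.11]{dG} and \cite{CM}. In
the other two characteristics, distinct roots can induce the same weight,
structure constants can vanish, and $L$ can have unexpected automorphisms. The
proof in \cite{CR} classifies the coincidences among weights. It splits the
weight spaces by four different methods, which involve derivation algebras and
the Meat-axe, and then identifies the roots case by case and rescales. Later
work of Roozemond \cite{Roo} and of Magaard and Wilson \cite{MW} addresses the
task of finding $H$, and relies on \cite{CR} in small characteristic.

We avoid that analysis by observing that the Chevalley bases with respect to $H$
and $R$ form a single orbit of a group. In bounded rank, this alone makes it
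possible to find one quickly. In large rank, all but a bounded number of the
unknowns can be removed first.

Several ingredients are due to others. Building a diagram one node at a time is
the strategy of \cite{MW}, where it is analysed for $p\ge5$ and sketched for
$p=2$, with the cases of bounded rank referred to \cite{CR}. The test
$\ad_x^2=0$ for root vectors comes from the method $[\mathrm A_2]$ of \cite{CR}.
The symplectic symmetry of orthogonal Lie algebras in characteristic $2$ is
classical; see \cite{St}. Lie algebra isomorphisms are computed from polynomial
systems in \cite{dG2}. Algorithms for rational points are given in
\cite{HW,CaM,CS}, and Section \ref{sec:solve} is a simple instance of the random
slicing used in the last two of these.

\begin{figure}
\begin{tabbing}
\qquad\=\quad\=\quad\=\quad\=\kill
{\sc ChevalleyBasis}\\
{\bf in:}\>$L$ and $H$.\\
{\bf out:}\>A root datum $R$ and an $H$-isomorphism $\phi$.\\
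1\>rewrite $L$ on a basis of weight vectors that contains a basis of $H$,\\
2\>{\bf repeat}\\
3\>\>{\bf for each} $R$ of rank $\dim H$ with $\dim M=\dim L$ {\bf do}\\
4\>\>\>$c:=\textsc{FindChain}(L,H,R)$,\\
5\>\>\>$\phi:=\textsc{Complete}(L,H,R,c)$,\\
6\>\>\>{\bf if} $\phi$ is an $H$-isomorphism {\bf then return} $R,\phi$.
\end{tabbing}
\caption{The algorithm}\label{fig:alg}
\end{figure}

\subsection{The algorithm}
Figure \ref{fig:alg} shows the algorithm. {\sc FindChain} (Section
\ref{sec:chain}) looks for the images of the root vectors along a subdiagram of
type $\mathrm A$; in rank at most $8$ it does nothing. {\sc Complete} (Section
\ref{sec:complete}) extends these to an $H$-isomorphism. Both call the procedure
{\sc Solve} of Section \ref{sec:solve}. Section \ref{sec:conclusion} adds up the
costs and proves Theorem \ref{th:main}.

\section{Systems of bounded size}\label{sec:solve}

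Call a polynomial system over $\F$ \emph{transitive} if the automorphism group of
its variety of solutions over $\Fbar$ is transitive on that variety.

We need three classical facts. Fix $N,\delta\ge1$, and let $Z\subseteq\Fbar_q^N$
be the zero set of polynomials $f_j\in\F_q[t_1,\dots,t_N]$ of degree at most
$\delta$. All constants in this section depend only on $N$ and $\delta$.
\begin{itemize}
\item \emph{B\'ezout's inequality} \cite{Hei}. The degrees of the irreducible
components of $Z$ sum to at most $\delta^N$.
\item \emph{The Lang--Weil estimate} \cite{LW}. An irreducible component of $Z$ of
dimension $e$ that is defined over $\F_q$ has $q^e+O(q^{e-1/2})$ rational points.
\item \emph{The effective Nullstellensatz} \cite{Her,Kol}. There is a constant $D$
such that every $g\in\F_q[t_1,\dots,t_N]$ of degree at most $\delta^N$ vanishing
on $Z$ has a power of the form $\sum a_jf_j$ with all $\deg a_j\le D$.
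\end{itemize}

\begin{lemma}\label{lem:solve}
There is a randomized procedure {\sc Solve} which, given $s$ equations of degree
at most $\delta$ in $N$ unknowns over $\F_q$, returns a solution in $\F_q^N$ or
gives up. It uses $O(s)$ arithmetic operations and an expected $\tO(\log(q)^2)$
further elementary operations. If the system is transitive and has a solution in
$\F_q^N$, it succeeds with probability at least $1/4$.
\end{lemma}

\begin{proof}
Gaussian elimination leaves $O(1)$ equations $f_j=0$; let $Z$ be their zero set.
If $q$ is below a constant $q_0$, test all points of $\F_q^N$. Otherwise, choose
polynomials $\ell_1,\dots,\ell_N$ of degree at most $1$ independently and
uniformly at random, and let $Z_e$ be the subset of $Z$ on which
$\ell_1,\dots,\ell_e$ vanish.

For each $e=0,\dots,N$ do the following. For every $i$, use linear algebra to
look for a nonzero polynomial in $t_i$ alone among the combinations of the $f_j$
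and $\ell_1,\dots,\ell_e$ with coefficients of degree at most $D$. If all $N$
polynomials are found, compute their roots in $\F_q$ and test the resulting
tuples. This has the stated cost. If $Z_e$ is finite, then it is a
Frobenius-stable set of at most $\delta^N$ points, so for each $i$ a nonzero
$g\in\F_q[t_i]$ of degree at most $\delta^N$ vanishes on it. By the
Nullstellensatz, the procedure then finds all rational points of $Z_e$.

Now assume that the system is transitive with a rational solution, and take
$e=\dim Z$. The set $Z_{i-1}$ has at most $\delta^N$ components. Varying the
constant term shows that $\ell_i$ vanishes on a given one with probability at
most $1/q$. If it vanishes on none, the dimension drops. So $Z_e$ is finite with
probability at least $1-N\delta^N/q$.

By transitivity, every point of $Z$ lies on exactly one component, and that
component has dimension $e$. The component through a rational point is thus
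Frobenius-stable, hence defined over $\F_q$. For $q_0$ large, Lang--Weil gives
$|Z(\F_q)|\ge q^e/2$. Each point of $Z(\F_q)$ lies in $Z_e$ with probability
$q^{-e}$, and these events are pairwise independent. So $\nu=|Z_e(\F_q)|$ has mean
$m\ge1/2$ and second moment at most $m+m^2$. By Cauchy--Schwarz, $\nu>0$ with
probability at least $m^2/(m+m^2)\ge1/3$. For $q_0$ large, $Z_e$ is therefore
finite and has a rational point with probability at least $1/4$.
\end{proof}

\section{Finding chains}\label{sec:chain}

In this section and the next, $R$ is a root datum for which an $H$-isomorphism
exists. The lemmas hold over every field. Arithmetic operations are counted after
line 1 of Figure \ref{fig:alg} has been carried out.

If $n\le8$, put $r=0$; the chain defined below is then empty and there is nothing
to find. For the rest of this section let $n\ge9$, so that $\Phi$ is classical.
In the usual coordinates, its roots are the $\eps_i-\eps_j$ $(i,j\le n+1)$ in type
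$\mathrm A$. In the other types they are the $\pm\eps_i\pm\eps_j$ $(i,j\le n)$,
together with the $\pm\eps_i$ in type $\mathrm B$ and the $\pm2\eps_i$ in type
$\mathrm C$. We write $\beta(i)$ for the $i$-th coordinate of $\beta$. Put
$r=n-2$ in type $\mathrm D$ and $r=n-1$ otherwise, and consider the simple roots
\[
\gamma_i=\eps_i-\eps_{i+1}\quad(1\le i\le r),\qquad\text{for which}\quad
\langle\beta,\gamma_i\ch\rangle=\beta(i)-\beta(i+1).
\]

\begin{lemma}\label{lem:roots}
\begin{enumerate}[(i)]
\item Let $\beta\in\Phi$ and $\gamma=\pm\gamma_i$ satisfy
$\langle\beta,\gamma\ch\rangle<0$. Then $[X_\beta,X_\gamma]\ne0$, and this product
is $\pm X_{\beta+\gamma}$ unless $\beta=-\gamma$.
\item If $\alpha,\beta\in\Phi\cup\{0\}$ and $\overline\alpha,\overline\beta$ agree
on $\gamma_1\ch,\dots,\gamma_r\ch$, then $\alpha(i)\equiv\beta(i)$ for all
$i\le r+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
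(i). If $\beta\ne-\gamma$, then $\beta+\gamma$ is a root, whereas $\beta-\gamma$ has
squared length at least $5$ and is not. If $\beta=-\gamma$, the product is
$\gamma\ch$, on which a neighbouring simple root takes the value $\pm1$.

(ii). The first $r+1\ge8$ coordinates of $\alpha-\beta$ are congruent to one
another, and at most four of them are nonzero.
\end{proof}

\subsection{Chains}
A \emph{chain} of length $k\le r$ is the image $x_1,y_1,\dots,x_k,y_k$ of the
sequence $X_{\gamma_1},X_{-\gamma_1},\dots,X_{\gamma_k},X_{-\gamma_k}$ under an
$H$-isomorphism. We put $h_i=[y_i,x_i]$. In proofs we use such an isomorphism to
identify $L$ with $M$.

Let a chain of length $k<r$ be given. Call a root $\beta$, and also its weight,
\emph{admissible} if $\beta=w\gamma_{k+1}$ for some $w\in W$ fixing
$\gamma_1,\dots,\gamma_k$. All roots $\eps_{k+1}\pm\eps_j$ with $j>k+1$ are
admissible; in type $\mathrm D$ our choice of $r$ leaves a spare coordinate for a
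second sign change. For $k=0$, every root with two nonzero coordinates is
admissible. We claim:
\begin{equation}\label{eq:prolong}
\text{if $\beta$ is admissible and $t\in\F^*$, then
$(tX_\beta,t^{-1}X_{-\beta})$ prolongs the chain.}
\end{equation}
Indeed, since the $\gamma_i$ are simple roots, a lift of $w$ composed with a
suitable diagonal automorphism fixes $X_{\gamma_1},\dots,X_{\gamma_k}$ and sends
$X_{\gamma_{k+1}}$ to $tX_\beta$. The images of the $X_{-\gamma_i}$ are then forced
by $[X_{-\gamma_i},X_{\gamma_i}]=\gamma_i\ch\ne0$.

\subsection{Prolonging a chain}
Let $\lambda$ be a weight. If $p\ne2$, put $\mu=\lambda/2$. If $p=2$, let $\mu$ be
any weight that does not vanish on $[L_\lambda,L_\lambda]$; this space lies in $H$
when $\lambda$ is admissible, as we shall see. Consider the following conditions
on $(x,y)\in L_\lambda\times L_{-\lambda}$:
\begin{enumerate}[(E1)]
\item $\mu([y,x])=1$;
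\item if $k\ge1$, then $[x,y_k]=[y,x_k]=0$;
\item if $p=2$, then $\ad_z^2=0$ and $\dim[z,L_\lambda]\le1$ for $z=x$ and for $z=y$.
\end{enumerate}
These are equations of degree at most $2$, the rank condition being the vanishing
of $2\times2$ minors.

\begin{lemma}\label{lem:step}
Let $\lambda$ be admissible. Then $\dim L_{\pm\lambda}\le4$, the system
\textup{(E1)--(E3)} is transitive and has a solution over $\F$, and every solution
prolongs the chain.
\end{lemma}

\begin{proof}
By \eqref{eq:prolong} we can choose the identification of $L$ with $M$ so that
$\lambda=\overline\alpha$ with $\alpha=\gamma_{k+1}$. Put $i=k+1$ and $j=k+2$. By
Lemma \ref{lem:roots}(ii), $\lambda\ne0$, and every root of weight $\lambda$ has the
form $\pm\eps_i\pm\eps_j$ and is congruent to $\alpha$ in these two coordinates.
The pair $(X_\alpha,X_{-\alpha})$ satisfies (E2), because a difference of simple
roots is not a root. If $p\ne2$, then $L_{\pm\lambda}=\F X_{\pm\alpha}$. The
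solutions are then the pairs $(tX_\alpha,t^{-1}X_{-\alpha})$, and
\eqref{eq:prolong} applies.

Let $p=2$ and $\alpha'=\eps_i+\eps_j$. The space $L_\lambda=L_{-\lambda}$ is spanned
by $X_{\pm\alpha}$ and possibly $X_{\pm\alpha'}$; if the latter are absent, omit all
primed terms below. The two pairs commute with each other, since the relevant
structure constants are $0$ or $\pm2$. Let $h,h'\in H$ be the coroots of
$\alpha,\alpha'$. Every root takes the same value in $\F_2$ on $h$ as on $h'$. Hence
$\ad_h=\ad_{h'}\ne0$, and $\mu(h)=\mu(h')=1$ for every choice of $\mu$. Also
$\ad_{X_\beta}^2=0$ for all roots $\beta$, as this operator is divisible by $2$ over
$\Z$. So $z=aX_\alpha+bX_{-\alpha}+a'X_{\alpha'}+b'X_{-\alpha'}$ satisfies
\begin{equation}\label{eq:z}
\ad_z^2=(ab+a'b')\ad_h,\qquad
[z,L_\lambda]=\langle ah,\,bh,\,a'h',\,b'h'\rangle_\F .
\end{equation}
In particular, $(X_\alpha,X_{-\alpha})$ is a solution. Let $(x,y)$ be any solution.

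\smallskip\noindent\emph{Case 1: $\dim L_\lambda=2$ or $h\ne h'$.}
Distinct nonzero vectors of $Y/2Y$ are linearly independent. So (E3) and
\eqref{eq:z} force $x$ and $y$ to be multiples of root vectors, and (E1) gives
$(x,y)=(tX_\beta,t^{-1}X_{-\beta})$ with $\beta=\pm\eps_i\pm\eps_j$. If $k\ge1$, then
$\beta(i)=1$ by (E2) and Lemma \ref{lem:roots}(i). Thus $\beta$ is admissible and
\eqref{eq:prolong} applies.

\smallskip\noindent\emph{Case 2: $\dim L_\lambda=4$ and $h=h'$.}
Now $\alpha'-\alpha=2\eps_j$ lies in both $2X$ and $2Y$, where coroots are written in
the same coordinates as roots. Being $W$-invariant, $X$ and $Y$ both contain
$\Z^n$. Being dual, they both equal $\Z^n$.

Let $V$ be the orthogonal sum of symplectic planes $V_l=\langle e_l,e_{-l}\rangle$
$(1\le l\le n)$ with $(e_l,e_{-l})=1$. Write $u\wedge v$ for the map
$z\mapsto(z,u)v+(z,v)u$, and $\Lambda$ for the span of these maps. For
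$A\in\mathfrak{sp}(V)$ we have $[A,u\wedge v]=Au\wedge v+u\wedge Av$. Comparison with
the rules of Section \ref{sec:CLA}, in which signs now play no role, shows that $M$
is $\Lambda$ in type $\mathrm D$, is $\mathfrak{sp}(V)$ in type $\mathrm C$, and is
$\Lambda\ltimes V$ with $V$ abelian in type $\mathrm B$. Here $\eps_l\in Y$
corresponds to the projection $e_l\wedge e_{-l}$ onto $V_l$, and
\[
X_{\pm\eps_l\pm\eps_m}=e_{\pm l}\wedge e_{\pm m},\qquad
X_{\pm2\eps_l}=(\,\cdot\,,e_{\pm l})e_{\pm l},\qquad
X_{\pm\eps_l}=e_{\pm l}.
\]
Consequently $\prod_l\SL(V_l)$ acts on $M$ by automorphisms fixing $H_0$ pointwise.

We have $L_\lambda=V_i\wedge V_j\cong V_i\otimes V_j$, and $ab+a'b'$ is the
determinant on this space. So (E3) gives $x=u\wedge v$ and $y=u'\wedge v'$ with
$u,u'\in V_i$ and $v,v'\in V_j$. As $[y,x]=(u,u')(v,v')h$, by (E1) we may assume
$(u,u')=(v,v')=1$. Hence an element of $\SL(V_i)\times\SL(V_j)$ carries $(x,y)$ to
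$(X_\alpha,X_{-\alpha})$, which settles the case $k=0$. If $k\ge1$, then
$x_k=e_k\wedge e_{-i}$ and $y_k=e_{-k}\wedge e_i$, and (E2) says that
$(u,e_i)=(u',e_{-i})=0$. We may then take $u=e_i$ and $u'=e_{-i}$. So an element of
$\SL(V_j)$ suffices, and this group fixes the chain. Thus $(x,y)$ prolongs the
chain.

\smallskip
Finally, for any $p$, apply what we have proved over $\Fbar$. Any two solutions
prolong the chain, so one is carried to the other by an automorphism that
stabilizes $H$ and fixes the chain. This automorphism fixes $\lambda$. It therefore
preserves the set of solutions, which does not depend on the choice of $\mu$. So
the system is transitive.
\end{proof}

\subsection{The procedure}
{\sc FindChain} starts from the empty chain and does the following for
$k=0,\dots,r-1$. It chooses $\lambda$ uniformly at random among the
\emph{candidates}, the weights with
$\lambda(h_i)=\langle\gamma_{k+1},\gamma_i\ch\rangle$ for all $i\le k$. It applies
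{\sc Solve} to (E1)--(E3) up to $O(\log n)$ times, and takes the first solution
found as $(x_{k+1},y_{k+1})$.

\begin{proposition}\label{prop:chain}
For $\F=\F_q$, {\sc FindChain} returns a chain of length $r$ with probability
$\Omega(1/n)$. It uses $O(n^7)$ arithmetic operations and $O(n\log n)$ calls to
{\sc Solve}, on systems of $O(n^4)$ equations.
\end{proposition}

\begin{proof}
Setting up (E1)--(E3) takes $O((\dim L)^3)=O(n^6)$ operations, which gives the cost.
Suppose that a chain of length $k$ has been found. If $\lambda$ is admissible, then
Lemmas \ref{lem:solve} and \ref{lem:step} show that the chain is prolonged with
probability at least $1-1/n$. Since $(1-1/n)^r>1/3$, it remains to estimate the
probability that $\lambda$ is admissible.

Admissible weights are candidates. By Lemma \ref{lem:roots}(ii), the roots
$\eps_{k+1}-\eps_j$ with $k+1<j\le n$ provide $n-k-1$ distinct ones. For $k=0$ there
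are even $\binom{n-1}2$, among $O(n^2)$ weights. For $k=1,2$, a candidate
$\overline\beta$ has $\beta(k)\ne\beta(k+1)$, so there are only $O(n)$ candidates. In
the first three steps the probability is thus bounded away from zero.

For $k\ge3$, a candidate $\overline\beta$ satisfies
$\beta(1)\equiv\dots\equiv\beta(k)\equiv\beta(k+1)-1$. These residues are zero,
because one of the first three coordinates is. If $\beta$ has two nonzero
coordinates, it follows that $\beta$, or $-\beta$ if $p=2$, equals
$\eps_{k+1}\pm\eps_j$ with $j>k+1$; so $\overline\beta$ is admissible. Otherwise
$\beta$ is a multiple of $\eps_{k+1}$, which accounts for at most one candidate. The
probability is therefore at least $(n-k-1)/(n-k)$. The product of these numbers
over $3\le k\le n-2$ is $1/(n-3)$.
\end{proof}

\section{Completing chains}\label{sec:complete}

Let $n$ be arbitrary again, and fix a chain of length $r$. Put
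$S=\{X_{\pm\gamma_i}\mid 1\le i\le r\}$, and for $s\in S$ let $s'$ be the
corresponding member of the chain. Let $\cA$ be the affine space of linear maps
$\phi\colon M\to L$ such that
\begin{enumerate}[({A}1)]
\item $\phi(s)=s'$ and $\phi([b,s])=[\phi(b),s']$ for all $s\in S$ and $b\in M$;
\item $\phi(H_0)\subseteq H$ and $\phi([M,H_0])\subseteq[L,H]$.
\end{enumerate}
The Lie algebra isomorphisms in $\cA$ are exactly the $H$-isomorphisms that produce
the chain.

Let $S_0=\{X_{\pm\gamma_i}\mid3\le i\le n-4\}$ if $n\ge9$, and $S_0=\emptyset$
otherwise. Consider the centralizers $B=\Cent_M(S_0)$ and
$B'=\Cent_L(\{s'\mid s\in S_0\})$. They have the same dimension, and every
$\phi\in\cA$ maps $B$ into $B'$. The next lemma shows that only this restriction
matters.

\begin{lemma}\label{lem:B}
\begin{enumerate}[(i)]
\item The dimension of $B$ is bounded.
\item If $\phi\in\cA$ is injective on $B$, then it is injective.
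\item If $\phi,\phi'\in\cA$ agree on $B$ and $\phi$ is an $H$-isomorphism, then so is
$\phi'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n\le8$ we have $B=M$ and all is clear, so let $n\ge9$. The centralizer of a set
of root vectors is graded by $\Z\Phi$. It is therefore spanned by its intersection
with $H_0$ and the root vectors it contains.

(i). If $X_\beta\in B$, then $\beta(3)=\dots=\beta(n-3)$ by Lemma
\ref{lem:roots}(i), so these coordinates, at least four in number, are zero.
Conversely, if they are zero, then no $\beta\pm\gamma_i$ with $3\le i\le n-4$ lies in
$\Phi\cup\{0\}$, so $X_\beta\in B$. The number of such roots is bounded. The space
$B\cap H_0$ is the common kernel of
$\overline{\gamma}_3,\dots,\overline{\gamma}_{n-4}$. The matrix of their values on
$\gamma_4\ch,\dots,\gamma_{n-3}\ch$ is triangular with diagonal entries $-1$. Hence
$\dim(B\cap H_0)=6$, and
\begin{equation}\label{eq:H}
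H_0=(B\cap H_0)+\langle\gamma_1\ch,\dots,\gamma_r\ch\rangle_\F .
\end{equation}
We also record that $X_\beta\in B$ for every \emph{sorted} root $\beta$, by which we
mean one with $\beta(1)\ge\dots\ge\beta(r+1)$.

(ii). By (A1), $\ker\phi$ is invariant under the operators $\ad_{X_{\gamma_i}}$. They
raise heights, so all sufficiently long products of them vanish. A nonzero kernel
therefore contains a nonzero element centralizing $X_{\gamma_1},\dots,X_{\gamma_r}$.
By Lemma \ref{lem:roots}(i), this element is a combination of root vectors for
sorted roots and an element of $H_0$ killed by all $\overline\gamma_i$. So it lies in
$B$.

(iii). Put $\psi=\phi'-\phi$ and $K=\ker\psi$. Then $K$ contains $B$ and $S$, and
$[K,S]\subseteq K$. By \eqref{eq:H}, it contains $H_0$. Let $\beta$ be a root with
coordinates in $\{0,\pm1\}$ such that $X_\beta\in K$, and let $\beta'$ arise by
interchanging its coordinates $i$ and $i+1$, where $i\le r$. Then $\beta'=\beta$, or
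$X_{\beta'}\in S$, or $X_{\beta'}=\pm[X_\beta,X_{\pm\gamma_i}]$ by Lemma
\ref{lem:roots}(i). In each case $X_{\beta'}\in K$. Every root arises from a sorted
one by such interchanges. So $K$ contains all root vectors, except possibly those
for the long roots in type $\mathrm C$. Outside that type, $\phi'=\phi$.

Let $\beta$ be a long root in type $\mathrm C$. Since $[X_\beta,S]\subseteq K$, the
element $z=\phi^{-1}\psi(X_\beta)$ centralizes $S$. As $r=n-1$ and no root has all its
coordinates equal, $z\in H_0$ by Lemma \ref{lem:roots}(i). The long roots are
$W$-conjugate, so their weights are all nonzero or all zero. If they are nonzero,
(A2) gives $\psi(X_\beta)\in[L,H]\cap H=0$, and again $\phi'=\phi$.

If they are zero, then $p=2$ by Lemma \ref{lem:roots}(ii). Now $z$ is killed by all
the simple roots $\gamma_1,\dots,\gamma_{n-1},2\eps_n$, so it is central. Moreover
$[M,M]\subseteq K$, because $X_\beta$ occurs in a product of basis vectors only with
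coefficient $\pm\overline\beta(h)=0$ or $\pm2=0$. Thus $\psi$ has central image and
vanishes on $[M,M]$, so $\phi'=\phi+\psi$ is a homomorphism. It is bijective by (ii).
\end{proof}

{\sc Complete} computes $\cA$ by linear algebra. It then chooses an affine family
$\phi_t=\phi_0+t_1\psi_1+\dots+t_N\psi_N$ in $\cA$ that contains exactly one map for
each restriction to $B$ occurring in $\cA$. Note that $N\le(\dim B)^2$. Finally, it
applies {\sc Solve} to the system
\begin{equation}\label{eq:final}
\phi_t([a,b])=[\phi_t(a),\phi_t(b)],\qquad
t_0\det(\phi_t\colon B\to B')=1
\end{equation}
in the unknowns $t_0,\dots,t_N$, where $a$ and $b$ run over a basis of $M$, and
returns $\phi_t$.

\begin{proposition}\label{prop:complete}
The system \eqref{eq:final} has bounded degree and a bounded number of unknowns. It
is transitive and has a solution over $\F$, and every solution gives an
$H$-isomorphism. For $\F=\F_q$, {\sc Complete} therefore succeeds with probability at
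least $1/4$. It uses $O(n^8)$ arithmetic operations and one call to {\sc Solve}, on a
system of $O(n^6)$ equations.
\end{proposition}

\begin{proof}
The first assertion follows from Lemma \ref{lem:B}(i). By Lemma \ref{lem:B}(ii), the
solutions correspond to those $t$ for which $\phi_t$ is an $H$-isomorphism. By Lemma
\ref{lem:B}(iii), the map $t\mapsto\phi_t|_B$ then identifies the solutions with the
restrictions to $B$ of \emph{all} $H$-isomorphisms in $\cA$. This holds over $\F$,
where the definition of a chain supplies a solution. It also holds over $\Fbar$,
where the identification is an isomorphism of varieties. The automorphisms of
$L\otimes\Fbar$ that stabilize $H\otimes\Fbar$ and fix the chain permute these
$H$-isomorphisms transitively, and they act linearly on $\Hom(B,B')\otimes\Fbar$. So
the system is transitive.

For the cost we may assume $n\ge9$. By (A1), each $\phi\in\cA$ maps the joint
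eigenspaces of $\gamma_1\ch,\dots,\gamma_r\ch$ into the corresponding ones of
$h_1,\dots,h_r$. By Lemma \ref{lem:roots}(ii), these have bounded dimension, except
that the zero eigenspace has dimension $O(n)$. In our bases of weight vectors, $\phi$
thus has $O(n^2)$ unknown entries, some of which are set to zero by (A2). For given
$b$ and $s$, both sides of (A1) lie in a single eigenspace, so each $s$ contributes
$O(n^2)$ linear equations. Solving these $O(n^3)$ equations takes $O(n^7)$
operations. The coefficients of \eqref{eq:final} are obtained by substituting a
bounded number of matrices into the multiplication tables, one index at a time. This
takes $O((\dim L)^4)=O(n^8)$ operations.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

\begin{proof}[Proof of Theorem \ref{th:main}]
The test in line 6 of Figure \ref{fig:alg} ensures that any output is correct.

Let $\F=\F_q$ and $d=\dim L=O(n^2)$. Line 1 diagonalizes $n$ commuting matrices of
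size $d$ and transforms the multiplication table. This takes $O(nd^4)=O(n^9)$
arithmetic operations and the roots of $n$ polynomials of degree $d$.

There are at most five irreducible root systems of rank $n$. A root datum is
determined by its root system and a subgroup of the fundamental group, which has order
at most $n+1$ and is cyclic or of order $4$. So line 3 runs over $O(n)$ root data.
Call one execution of lines 4--6 a \emph{trial}. A wrong root datum or an unlucky
choice may make a step impossible, or make a space larger than the bounds proved
above; the trial is then abandoned. By Propositions \ref{prop:chain} and
\ref{prop:complete}, every trial takes $O(n^8)$ arithmetic operations and an expected
$\tO(n\log(q)^2)$ further elementary operations. This includes writing down $M$ and
the test in line 6.

For the root datum of the group, a trial succeeds with probability $\Omega(1/n)$. The
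expected number of trials is therefore $O(n^2)$, and the total expected cost is
\[
\tO\bigl(n^{10}\log(q)+n^3\log(q)^2\bigr),
\]
which is within the bound stated.

If $\F$ is infinite, its elements can be listed. Replace root finding and {\sc Solve}
by searches through this list, and run the finitely many trials, one for each root
datum and each sequence of candidates, in parallel. By Lemma \ref{lem:step} and
Proposition \ref{prop:complete}, a trial with the root datum of the group and with
admissible weights terminates successfully.
\end{proof}

The constants in Lemma \ref{lem:solve} are very large, since in type $\mathrm E_8$ it
is applied to the whole algebra. The gain here is in the proof; for actual computation
the methods of \cite{CR} remain preferable.

We end with the example promised in the introduction. Let $K=\F_3(a)$ with $a^3=a+1$,
and let $\sigma$ be its Frobenius automorphism, so that
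$\operatorname{End}_{\F_3}(K)=K\oplus K\sigma\oplus K\sigma^{-1}$. Take
$L=\mathfrak{sl}(K)\cong\mathfrak{sl}_3(\F_3)$ and $H=K\cap L=\langle1,a\rangle$. For
$x\in K\sigma^j$ we have $[x,a]=jx$. So $H$ acts diagonalizably, with weight spaces
$H$, $K\sigma$ and $K\sigma^{-1}$. Being its own centralizer, it is maximal toral.

A Chevalley basis with respect to $H$ would have type $\mathrm A_2$. Each of its root
vectors $x$ would be a nonzero element of $K\sigma^{\pm1}$ with $\ad_x^2$ of rank at
most one. But $a^2x$ and $a^2x^2$ lie in $L$, and $\ad_x^2$ maps them to the linearly
independent elements $2x^3$ and $2x^4$. Hence no such basis exists. Diagonalizability
of $H$ alone is therefore too weak a hypothesis for Theorem \ref{th:main}.

\end{document}
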